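\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Radio-Frequency Fano-Feshbach Resonances without Two-Body Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A radio-frequency (RF) field parallel to the bias field can place a
Fano-Feshbach resonance at a chosen magnetic field, but colliding atoms
then absorb RF quanta and are lost. It is shown that shaping the waveform
removes this loss while the scattering length is held at a prescribed
value. For the complete $s$-wave coupled-channel Hamiltonian, $N$ harmonics
reduce the loss from the second to the $2N$-th power of the drive
amplitude, with a coefficient that no weak $N$-harmonic drive of the same
transition can improve. When one continuum is coupled to any finite number
of molecular levels, the loss can be made exactly zero. For one level and
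an arbitrary background potential, the waveform is given in closed form at
every drive strength. The results are applied to the 202~G resonance of
$^{40}$K.
\end{abstract}

\maketitle

Much of the physics of ultracold gases rests on being able to change the
scattering length while keeping collisions elastic \cite{Chin}. A magnetic
Fano-Feshbach resonance allows this, but only near a field fixed by the
molecular structure. Laser light can move the resonance, at the price of
spontaneous emission \cite{Bauer}. Radio-frequency (RF) fields avoid
spontaneous emission, and their use was developed in
Refs.~\cite{Kaufman,Hanna,Tscherbul}. Huang et al.\ \cite{Huang} located
three molecular levels near the 202.2~G resonance of $^{40}$K. With an RF
field parallel to the bias field, they placed narrow resonances at magnetic
fields selected by the RF frequency, and detected them through atom loss.

A parallel RF field has a loss mechanism of its own, since a colliding pair
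can absorb quanta and leave the trap \cite{Smith,Dauer}. Owens et al.\
\cite{Owens} noted that circular polarization avoids such decay for atoms
in the lowest channel, provided that a level with a different spin
projection is available. For parallel polarization, Guthmann et al.\
\cite{Guthmann} strongly reduced the loss in $^6$Li by adding a second
harmonic. Interference between molecular levels has also been used
\cite{Jie,BIC,Wang}. The exact result closest to ours is due to Sykes et
al.\ \cite{Sykes}. They showed that a zero-range interaction with a
sinusoidal scattering length causes no heating at threshold when the
effective scattering length is infinite. At a finite resonant scattering
length their loss is nonzero. Costin et al.\ \cite{Costin} had earlier
found that a one-dimensional delta well, although ionized by every finite
sum of harmonics, can keep a bound state if the harmonics form a geometric
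series. The same series describes the Lorentzian pulse trains that produce
one-sided spectra in electron transport \cite{Levitov}. As far as we know,
it has remained open how far the loss can be reduced for realistic
potentials at a prescribed scattering length.

In this paper, we answer that question theoretically. We first determine
the least loss attainable with $N$ harmonics of a weak drive in the full
coupled-channel problem. We then show that the loss vanishes exactly for a
suitable waveform when only one channel is open. Finally, for an isolated
resonance, we give this waveform explicitly at any drive strength. Pairs
held at a field $\bar B$ then scatter exactly as undriven pairs do at
another field $B'$ of our choice. The heating-free resonances of
Ref.~\cite{Sykes} are the zero-range, infinite-scattering-length case of
this last result. The rotating-wave approximation is not used anywhere.

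We consider $s$-wave collisions of atoms of mass $m$, with $\hbar=1$, in
the field
\begin{equation}
B(t)=\bar B+b(t),\quad
b(t)=\sum_{n=1}^{N}b_ne^{-in\omega t}+{\rm c.c.}
\label{drive}
\end{equation}
The origin of time is chosen so that $b_1=\epsilon>0$. The Hamiltonian is
$H_0+b(t)M$, where
\begin{equation}
H_0=-\frac1m\frac{d^2}{dr^2}+h+V(r).
\end{equation}
The spin matrix $h$ contains the hyperfine and Zeeman energies at
$\bar B$, and $M$ is the derivative of $h$ with respect to the field. The
potential matrix $V(r)$ is bounded outside a hard core and falls off as
$r^{-6}$. The atoms enter in the lowest channel of their spin projection,
whose threshold is the zero of energy. Their undriven scattering length
$\bar a$ is finite.

The frequency $\omega$ is close to the binding energy $E_b$ of a
nondegenerate level $\chi$ of $H_0$. We exclude accidental degeneracies:
no difference of thresholds is a multiple of $E_b$, and no multiple of
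$E_b$ other than $-E_b$ is an eigenvalue. We take $NE_b$ below the second
threshold. Let $\psi_n$ be the real scattering solution at energy
$n\omega$. Its asymptotic form is $\sin(k_nr+\delta_n)/k_n$ with
$k_n=\sqrt{mn\omega}$, or $r-\bar a$ for $n=0$. We assume the generic
condition that, at $\omega=E_b$,
\begin{equation}
g_n=\langle\psi_n|M|\chi\rangle\neq0\qquad(0\le n\le N).
\label{gn}
\end{equation}

The driven scattering length $a$ is complex, and we describe it by
$\zeta=1/(a-\bar a)$. The two-body loss rate is proportional to
$-{\rm Im}\,a=|a-\bar a|^2\,{\rm Im}\,\zeta$. We prescribe any real value
$\zeta_0$ for ${\rm Re}\,\zeta$; the pole of the resonance is
$\zeta_0=0$. Our first result has two parts.

(i) \emph{For all small $\epsilon$ there are a frequency and harmonics
$b_2,\dots,b_N$ for which ${\rm Re}\,\zeta=\zeta_0$, no flux leaves at the
energies $\omega,\dots,(N-1)\omega$, and}
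\begin{equation}
{\rm Im}\,\zeta=[C_N+o(1)]\,\epsilon^{2N}.
\label{law}
\end{equation}
\emph{Conversely, every family of $N$-harmonic drives with $b\to0$,
$\omega\to E_b$ and ${\rm Re}\,\zeta=\zeta_0$ obeys
$\liminf\epsilon^{-2N}{\rm Im}\,\zeta\ge C_N$.}

The constant $C_N$ is given in Eq.~(\ref{CN}). The width of the induced
resonance is proportional to $\epsilon^2$. A single tone therefore costs a
loss proportional to the width, whereas $N$ tones cost only its $N$-th
power.

To derive this, we first remove the part of the drive that acts on
separated atoms. Since $h$ has no resonant splitting, there is a periodic
unitary spin matrix $U(t)$, analytic in the $b_n$ and $b_n^*$, that turns
$h+b(t)M$ into a constant diagonal matrix $h+O(b^2)$. We keep the entrance
threshold at zero. The Hamiltonian becomes $H_F+\mathcal V(t)$, where
$H_F$ is $H_0$ with the slightly shifted thresholds and
$\mathcal V=U^\dagger VU-V$ has short range. From here on, $\chi$ and
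$\psi_n$ belong to $H_F$, whose binding energy and scattering length are
$E_F=E_b+O(b^2)$ and $a_F=\bar a+o(1)$.

Assign photon number $k$ to $b_k$ and $-k$ to $b_k^*$. By covariance under
time translation, the coefficient of $e^{-ik\omega t}$ in $\mathcal V$
contains only monomials of total photon number $k$. Its linear term is
$b_kM_k$, with $M_k=[V,u_k]$ and $u_k$ the first-order coefficient of $U$.
The equation for $U$ gives $[h,u_k]+M=k\omega u_k$, so that
$M_k=M+[H_0,u_k]-k\omega u_k$. On the energy shell $M_k$ and $M$ thus have
the same matrix elements. It follows that
$\tilde g_n=\langle\psi_n|M_{n+1}|\chi\rangle$ tends to $g_n$ as $b\to0$
and $\omega\to E_b$.

We use the limiting absorption principle \cite{LAP} in the following form.
The outgoing resolvent $(x+i0-H_F)^{-1}$ is a bounded map from
$L^2[(1+r)^4dr]$ to $L^2[(1+r)^{-4}dr]$. It is continuous in $x$ and in
the thresholds, as long as $x$ avoids thresholds and eigenvalues, and it
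tends to zero as $|x|\to\infty$. It is also bounded and continuous at the
entrance threshold when the scattering length is finite. The operator
$\mathcal V$ maps the second space back to the first. Sequences indexed by
photon number, including $b$, are measured in the norm
$\sum_n2^{|n|}\|\cdot\|$, which is submultiplicative under convolution.

Write the wave function as $\sum_n\Psi_ne^{-in\omega t}$ and set
$F=\mathcal V\Psi$. Let $R_n$ be the resolvent at $x=n\omega$, with $\chi$
projected out for $n=-1$. For any complex $y$ and small $b$, the Born
series of
\begin{equation}
\Psi_n=\epsilon^{-1}\chi\,\delta_{n,-1}+y\,\psi_0\,\delta_{n0}+R_nF_n
\label{LS}
\end{equation}
converges. Its sum satisfies
$(n\omega-H_F)\Psi_n=F_n+\rho\,\chi\,\delta_{n,-1}$, where
\begin{equation}
\rho=(E_F-\omega)/\epsilon-\langle\chi|F_{-1}\rangle .
\label{rho}
\end{equation}
It is therefore a physical solution exactly when $\rho=0$. At large $r$,
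\begin{equation}
\Psi_0\to y(r-\bar a)-ms_0,\quad
\Psi_n\to-ms_ne^{i(k_nr+\delta_n)}
\end{equation}
for $n\ge1$. Here $s_n=\langle\psi_n|F_n\rangle$, except that $s_0$
contains the additional term $y(a_F-\bar a)/m$. Hence $\zeta=y/(ms_0)$.
Taking the scalar product of the wave equation with $\Psi$, and keeping
the imaginary part, gives the flux balance
\begin{equation}
\frac{{\rm Im}\,\rho}{\epsilon}=m|s_0|^2(J-{\rm Im}\,\zeta),\quad
J=\sum_{n\ge1}k_n\left|\frac{s_n}{s_0}\right|^2 .
\label{flux}
\end{equation}
Above the second threshold the sum also runs over the open channels. Each
flux $k_n|s_n|^2$ is at most a constant times $\|F_n\|^2$, uniformly in
$n$, because $R_n$ is uniformly bounded.

We now construct the waveform. Put $y_*=mg_0\zeta_0$, fix a small
$\delta>0$, and consider the compact convex set
\begin{equation}
|y-y_*|\le1,\quad|\omega-E_b|\le\delta,\quad
\|(b_2,\dots,b_N)\|\le\epsilon^{3/2}.
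\label{set}
\end{equation}
On this set the Born series gives $s_0=\tilde g_0+o(1)$, $J=O(\epsilon)$,
and $\epsilon s_n=\tilde g_nb_{n+1}+O(\epsilon^2)$ for $1\le n<N$.
Consider the continuous map
\begin{align}
y&\mapsto ms_0(\zeta_0+iJ),\nonumber\\
\omega&\mapsto E_F-\epsilon\,{\rm Re}\langle\chi|F_{-1}\rangle,
\label{map}\\
b_{n+1}&\mapsto b_{n+1}-\epsilon s_n/\tilde g_n\qquad(1\le n<N).
\nonumber
\end{align}
The three images are $m\tilde g_0\zeta_0+o(1)$, $E_b+O(\epsilon^2)$ and
$O(\epsilon^2)$. For small $\epsilon$ the map therefore sends the set
into itself, and Brouwer's theorem provides a fixed point. There the first
line says $\zeta=\zeta_0+iJ$, so ${\rm Im}\,\rho=0$ by Eq.~(\ref{flux}).
The second line says ${\rm Re}\,\rho=0$. The third says
$s_1=\dots=s_{N-1}=0$. This is the required solution.

It remains to evaluate its loss and to prove optimality. One argument does
both. Take any family as in (i). We may suppose that
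${\rm Im}\,\zeta=O(\epsilon^{2N})$, since only subsequences with this
property can violate the bound. If $\Psi_{-1}$ had no component along
$\chi$, the Born series would give $s_0=o(y)$ and $\zeta$ would be
unbounded. The solution can therefore be normalized as in Eq.~(\ref{LS}).
Let $\eta=\|b\|$. From $s_0=o(y)+O(\eta/\epsilon)$ and $y=m\zeta s_0$,
both $y$ and $s_0$ are $O(\eta/\epsilon)$. Equation~(\ref{flux}) then
gives $\epsilon s_n=O(\epsilon^N\eta)$ for $1\le n\le N$. On the other
hand, $\epsilon s_n=\tilde g_nb_{n+1}+O(\eta^2)$. All higher harmonics are
thus $O(\eta^2)$, which forces $\eta=O(\epsilon)$. Consequently
$s_0\to g_0$, $y\to y_*$, and
\begin{equation}
s_n=O(\epsilon^N)\qquad(1\le n<N).
\label{small}
\end{equation}
The constructed solution has these properties as well.

Regard $\epsilon y$ as one more factor, of photon number one and size
$O(\epsilon)$. Every term in the expansion of $\epsilon s_n$ is then a
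product of factors with total photon number $n+1$. The only term with a
single factor is $\tilde g_nb_{n+1}$. Suppose that
$b_j=O(\epsilon^{\min(j,p)})$ for all $j$, as is true for $p=1$. A product
of two or more factors is then $O(\epsilon^{\min(n+1,p+1)})$. Indeed,
either no factor has an index above $p$ and the exponents add up to at
least $n+1$, or one factor contributes $p$ and another at least $1$. By
Eq.~(\ref{small}), $b_{n+1}$ obeys the same estimate. Induction on $p$
yields $b_j=O(\epsilon^j)$.

Terms containing a factor $b_j^*$ are now smaller by $\epsilon^2$ than the
pure absorption terms. With $\hat b_j=b_j/\epsilon^j$ and
$\hat b_{N+1}=0$, we obtain for $1\le n\le N$
\begin{equation}
s_n/\epsilon^n=g_n\hat b_{n+1}+P_n(\hat b_1,\dots,\hat b_n;y_*)+o(1).
\label{lead}
\end{equation}
The polynomial $P_n$ is the finite sum of the pure absorption terms with at
least two factors, with its coefficients evaluated at $b=0$ and
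$\omega=E_b$. Define
\begin{equation}
\beta_1=1,\qquad\beta_{n+1}=-P_n(\beta_1,\dots,\beta_n;y_*)/g_n .
\label{rec}
\end{equation}
Equations~(\ref{small}) and (\ref{lead}) force $\hat b_j\to\beta_j$
successively for $j=2,\dots,N$. The case $n=N$ then gives
$s_N/\epsilon^N\to-g_N\beta_{N+1}$. This sideband alone contributes
$[C_N+o(1)]\epsilon^{2N}$ to $J={\rm Im}\,\zeta$, where
\begin{equation}
C_N=\sqrt{mNE_b}\;\left|g_N\beta_{N+1}/g_0\right|^2 .
\label{CN}
\end{equation}
This proves the lower bound. The sidebands $n>N$ together contribute only
$O(\epsilon^{2N+2})$, by the same counting of photon numbers. For the
constructed solution the sidebands $n<N$ contribute nothing, and
Eq.~(\ref{law}) follows.

The exponent $2N$ is generically exact. By induction in Eq.~(\ref{rec}),
$\beta_{N+1}$ is a polynomial in $y_*$ of degree at most $N$. The
coefficient of $y_*^N$ is $\prod_{j=1}^N(-f_j/g_j)$, with
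$f_j=\langle\psi_j|M_j|\psi_0\rangle$. If no $f_j$ vanishes, $C_N>0$ for
all but at most $N$ values of $\zeta_0$.

We next ask whether the loss can vanish altogether. For this we use the
Fano description of overlapping resonances, in which one open channel is
coupled to finitely many closed-channel levels. The levels have an
arbitrary real symmetric Hamiltonian $H_c$, and $M$ is an arbitrary real
symmetric matrix acting on them. Level $l$ couples to the open channel
through $\gamma_lW(r)$, with a real short-range function $W$. The
open-channel potential is arbitrary. Here no dressing is needed, and
$\mathcal V=b(t)M$.

(ii) \emph{In this model, let $g_n\ne0$ for all $n\ge0$, and let
$\gamma\cdot M\chi\ne0$. For every real $\zeta_0$ and all small $\epsilon$
there is a waveform with $\sum_n2^n|b_n|<\infty$ for which
$\zeta=\zeta_0$ exactly. No flux leaves in any sideband.}

The proof is the construction above with $N=\infty$. The closed-channel
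part of $\psi_n$ is proportional to $(n\omega-H_c)^{-1}\gamma$, so its
direction $v_n$ tends to that of $\gamma$ as $n\to\infty$. Since $F_n$
lies in the closed channels, we may write the ratio in Eq.~(\ref{map}) as
\begin{equation}
s_n/\tilde g_n=(v_n\cdot F_n)/(v_n\cdot M\chi).
\end{equation}
By assumption the denominator is bounded away from zero, uniformly in $n$
and in $\omega$ near $E_b$. The last line of the map is therefore still
$O(\epsilon^2)$ in the weighted norm. In the unweighted norm
$\sum|b_n|$, the set (\ref{set}) is compact and the map is continuous.
Schauder's theorem gives a fixed point, at which $s_n=0$ for all $n\ge1$.
Hence $J=0$ and $\zeta=\zeta_0$.

For a single closed-channel level $\phi$, the restriction to weak driving
can be dropped. Let $H(B)$ be the static Hamiltonian, in which this level
has energy $\nu(B)$ with constant slope $\delta\mu$. Its scattering length
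is $a(B)=a_{bg}[1-\Delta/(B-B_0)]$. We assume that $\phi$ couples to every
bound state of the open channel and to the continuum at the collision
energy $E$. Choose any two fields $\bar B\neq B'$ and any $0<|q|<1$, and
apply
\begin{align}
B(t)&=B'+(\bar B-B')\frac{1-q^2}{1-2q\cos\omega t+q^2}\nonumber\\
&=\bar B+2(\bar B-B')\sum_{n\ge1}q^n\cos n\omega t .
\label{poisson}
\end{align}
This is the geometric series of Refs.~\cite{Costin,Levitov}. Let
$B_q=B'+(1-q^2)(\bar B-B')$.

(iii) \emph{Suppose that $H(B_q)$ has a bound state, as it always does if
the open channel has one. For every $E\ge0$ there is a frequency, given by
Eq.~(\ref{omega}), at which the scattering in the field (\ref{poisson}) is
purely elastic, with the phase shift of the static field $B'$. For $E=0$,
the scattering length is exactly $a(B')$.}

Thus every real scattering length other than $a_{bg}$, including infinity,
can be reached without loss at any mean field.

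To prove this, put $H'=H(B')$, $A=\delta\mu(\bar B-B')$ and
$z_n=\langle\phi|\Psi_n\rangle$. The Floquet equations are
\begin{equation}
(E+n\omega-H')\Psi_n=A\,\phi\sum_lq^{|n-l|}z_l .
\label{floq}
\end{equation}
We seek a solution with $\Psi_n=0$ for $n>0$. For all $n\ge0$ the sum on
the right is then $q^n\sum_{l\ge0}q^lz_{-l}$. The single condition
\begin{equation}
z_0=-\sum_{l\ge1}q^lz_{-l}
\label{dark}
\end{equation}
therefore switches off every open sideband at once. It also reduces the
equation for $n=0$ to $(E-H')\Psi_0=0$, which is the static problem at
$B'$.

Inserting Eq.~(\ref{dark}) into the equations with $n=-j<0$, we find that
$\Phi=(\Psi_{-1},\Psi_{-2},\dots)$ must satisfy $K\Phi=E\Phi$, where
\begin{align}
K&=\omega\mathcal N+H'+A\,G\,|\phi\rangle\langle\phi|,\nonumber\\
\mathcal N_{jl}&=j\delta_{jl},\quad G_{jl}=q^{|j-l|}-q^{j+l}
\quad(j,l\ge1).
\label{K}
\end{align}
This operator is self-adjoint. The matrix $G$ is bounded, and
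$|\phi\rangle\langle\phi|$ is compact relative to $\omega\mathcal N+H'$,
so the essential spectrum of $K$ is $[\omega,\infty)$.

The bottom of the spectrum, $e(\omega)$, is an infimum of linear functions
of $\omega$ with slopes at least one. It is therefore continuous, strictly
increasing and unbounded. Since $G_{11}=1-q^2$, a trial vector with only a
$j=1$ component gives $e(\omega)\le\omega-E_q$, where $E_q>0$ is a binding
energy of $H(B_q)$. Hence $e(\omega)=E$ has exactly one solution,
\begin{equation}
\omega=\sup_\Phi
\frac{\langle\Phi|\,E-H'-AG|\phi\rangle\langle\phi|\,|\Phi\rangle}
{\langle\Phi|\mathcal N|\Phi\rangle}\ \ge\ E+E_q .
\label{omega}
\end{equation}
At this frequency $E$ lies below the essential spectrum, so it is an
eigenvalue of $K$.

We must check that Eq.~(\ref{dark}) gives $z_0\ne0$ for an eigenvector
$\Phi$. If $z_0=0$, then $z_{-1}=-\sum_{l\ge1}q^lz_{-l-1}$. Substitution
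shows that the shifted sequence $(\Psi_{-2},\Psi_{-3},\dots)$ satisfies the
eigenvalue equation of $K$ with eigenvalue $E-\omega$. This is below the
spectrum, so the shifted sequence vanishes, and then $z_{-1}=0$ too. What
remains of $\Phi$ is an open-channel bound state uncoupled from $\phi$,
which we have excluded.

We now take for $\Psi_0$ the static scattering state of $H'$, scaled to
have closed-channel amplitude $z_0$. All of Eqs.~(\ref{floq}) are then
satisfied. Any other scattering solution has the same phase shift and no
inelastic flux, because its Wronskian with this solution, summed over
sidebands, vanishes and receives a contribution only from $n=0$. This
completes the proof.

Equation~(\ref{omega}) selects the deepest level, but for small $q$ any
level will do. At $q=0$ we have $K=\omega\mathcal N+H(\bar B)$, with an
eigenvalue $\omega-E_b$ for each level $\chi$. Barring accidental
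degeneracy, this eigenvalue is analytic and even in $q$, and it increases
with $\omega$. It equals $E$ at a frequency $\omega=E+E_b+O(q^2)$, and
$z_0=-qz_{-1}+O(q^3)$ is nonzero.

On this branch, the waveform (\ref{poisson}) with $E=0$ has $s_n=0$ for
all $n\ge1$, so its harmonics solve Eq.~(\ref{rec}). Hence
$\beta_n=(\bar B-B')^{1-n}$, and the least loss with $N$ tones is, to
leading order,
\begin{equation}
{\rm Im}\,\zeta=k_N\,|g_N/g_0|^2\,q^{2N},\qquad
q=\epsilon/(\bar B-B').
\label{trunc}
\end{equation}

We now consider the spread of collision energies in a gas, with the
waveform designed for $E=0$. Let $H_{bg}$ be the open-channel Hamiltonian
and $D(x)=x-\langle W|(x+i0-H_{bg})^{-1}|W\rangle$. We assume that $D$ is
finite, with a uniformly bounded and continuous derivative, near the points
$n\omega\neq0$, and that ${\rm Im}\,D(n\omega)>0$ for $n>0$. Eliminating
all sidebands leaves the static problem with $\nu$ replaced by
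\begin{align}
\lambda(E)&=\nu(\bar B)+A\sum_{n\ne0}q^{|n|}\xi_n,\qquad
(L\xi)_n=Aq^{|n|},\nonumber\\
L_{nl}&=[D(E+n\omega)-\nu(B')]\delta_{nl}-Aq^{|n-l|},
\end{align}
where $n,l\neq0$ and $\xi_n=z_n/z_0$.

The matrix $L$ is invertible at $E=0$. To see this, note that a null
vector obeys $\sum_n{\rm Im}\,D(n\omega)|\xi_n|^2=0$ and so vanishes for
$n>0$. The row $n=1$ then makes it an eigenvector of $K$ with $z_0=0$,
which is impossible. Since the diagonal of $L$ diverges with $|n|$, the
Fredholm alternative applies. Thus $\xi_n=O(E)$ for $n>0$. As $L$ is
symmetric,
\begin{align}
{\rm Im}\,\lambda&=-\sum_{n>0}{\rm Im}\,D(E+n\omega)\,|\xi_n|^2=O(E^2),
\nonumber\\
\lambda'(0)&=-\sum_{n<0}D'(n\omega)\,\xi_n^2=-\|\Phi\|^2/|z_0|^2
\equiv-\Lambda .
\end{align}

The loss rate is proportional to $|z_0|^2\,|{\rm Im}\,\lambda|$ for unit
incident amplitude. It vanishes as $E^2$ at finite $a$, and as $E$ at the
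pole, as in Ref.~\cite{Sykes}. Inserting $\lambda=\nu(B')-\Lambda E$ into
the static phase shift gives the effective range
\begin{equation}
r_e=r_e(B')-2\Lambda R^*(1-a_{bg}/a)^2,
\end{equation}
with $R^*=1/(ma_{bg}\delta\mu\Delta)$. For small $q$,
$\Lambda\simeq1/(Zq^2)$, where $Z=|\langle\phi|\chi\rangle|^2$. So $B'$
sets the scattering length and $q$ independently sets the effective range,
both without loss at threshold.

Two comparisons are worth making. First, in the zero-range limit
$\nu\propto-1/a$, and Eq.~(\ref{poisson}) with $B'=B_0$ makes $a(t)$
sinusoidal. This is why the resonances of Ref.~\cite{Sykes} do not heat.
Second, infinitely many harmonics of $B(t)$ are necessary, as in
Ref.~\cite{Costin}. If a single level is driven without loss and $b_N$ is
the highest harmonic, then $z_n=0$ for $n>0$, and the equation for sideband
$N$ reads $b_Nz_0=0$. This leaves only $a=a_{bg}$.

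For the $|9/2,-9/2\rangle+|9/2,-7/2\rangle$ mixture of $^{40}$K, the level
$\chi$ can be the one with total projection $-8$ that Huang et al.\ found
about 45~MHz below threshold \cite{Huang}. The only other $s$-wave channel
of this projection is $|9/2,-9/2\rangle+|7/2,-7/2\rangle$. By the
Breit-Rabi formula it opens about 1.76~GHz higher. Subject to the generic
conditions above, result (i) therefore covers more than thirty harmonics.

The single-level model gives an estimate of the fields required. We use
$B_0=202.2$~G, $\Delta\simeq7$~G, $a_{bg}\simeq174a_0$ and
$\delta\mu\simeq2.35$~MHz/G \cite{Chin,Huang}. At $\bar B=205.2$~G the
undriven scattering length is about $-230a_0$. The choice $B'=B_0$ and
$q=0.2$ makes it infinite, with harmonic amplitudes of 1.2, 0.24,
0.048~G, and so on. For comparison, the experiment of Ref.~\cite{Guthmann}
used 8.9~G at 13.1~MHz. By Eq.~(\ref{trunc}), each added tone multiplies
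the loss by $q^2=1/25$, apart from the change in $k_Ng_N^2$. The energy
scale on which the cancellation fails is $A/\Lambda\simeq0.28Z$~MHz, to be
compared with typical Fermi energies of order 10~kHz.

These results concern two-body $s$-wave collisions. We have neglected the
magnetic dipole coupling to higher partial waves. We have also not treated
collisions of the admixed molecule with further atoms, which may matter
given the molecular lifetimes below 2~ms reported in Ref.~\cite{Huang}.
For the complete hyperfine Hamiltonian we have proved the law (\ref{law}),
and not exact cancellation, because a second channel eventually opens.

In conclusion, we have shown that photon absorption need not accompany the
control of collisions by a parallel RF field. With $N$ harmonics, the least
two-body loss at a prescribed scattering length scales as the $N$-th power
of the resonance width. With one open channel the loss can be removed
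entirely, and for an isolated resonance the waveform that does so is
explicit at every drive strength. The RF resonances seen as loss features
in $^{40}$K could in this way become elastic resonances with adjustable
position and effective range.

\end{document}
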